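\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ques}[Thm]{Question}

\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\otimes^{\mathbb L}}

\title[Representation dimension of higher RI algebras]{Representation dimension of higher representation infinite algebras with coherent preprojective algebras}
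\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herschend, Iyama and Oppermann conjectured that an $n$-representation infinite algebra has representation dimension at least $n+2$. They proved this for $n=2$, and for tame algebras, whose preprojective algebras are finite over their centres. We prove the conjecture whenever the preprojective algebra is graded coherent on one side, and more generally whenever it admits a flat homomorphism to a non-zero graded coherent algebra. Under the same hypothesis, the derived category has Rouquier dimension exactly $n$.

The proof uses neither central elements nor families of modules. We truncate a flat module along an increasing sequence of upper sets, and show that the connecting morphisms in the resolutions of the truncations eventually become ghosts.

As an application, every non-commutative projective $n$-space defined by a coherent Artin--Schelter regular algebra has Rouquier dimension $n$. The conjecture also holds for the Beilinson algebra of every Artin--Schelter regular domain of finite Gelfand--Kirillov dimension. Without a hypothesis on the preprojective algebra, the conjecture is not settled here.
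\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background from representation dimension and higher Auslander--Reiten theory}

The \emph{representation dimension} of a finite dimensional algebra $\Lambda$ is
\[
\repdim\Lambda:=\inf\{\gl\End_\Lambda(M)\mid M\in\md\Lambda,\ \Lambda\oplus D\Lambda\in\add M\}.
\]
Auslander \cite{Aus71} showed that it is at most two exactly when $\Lambda$ is representation finite. It is always finite \cite{Iya03}, but it is difficult to bound from below. The first algebras of representation dimension greater than three were found by Rouquier \cite{Rou06}, who used the dimension of triangulated categories \cite{Rou08}.

The standard lower bounds come from commutative algebra. Krause and Kussin \cite{KK06} use projective varieties, and Oppermann \cite{Opp09} uses families of modules parametrized by commutative rings. Bergh, Iyengar, Krause and Oppermann \cite{BIKO10} use the action of a central ring of cohomology operators.

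Herschend, Iyama and Oppermann \cite{HIO14} introduced $n$-representation infinite algebras. For $n=1$ these are the representation infinite hereditary algebras, which have representation dimension three. They proposed the following generalization.

\begin{Conj}[\cite{HIO14}]\label{conj}
Every $n$-representation infinite algebra $\Lambda$ satisfies $\repdim\Lambda\ge n+2$.
\end{Conj}

They proved it in two cases. The first is $n=2$. The second is the \emph{tame} case, in which the preprojective algebra $\Pi$ of $\Lambda$ is module-finite over a commutative noetherian ring. This ring supplies the parameters for Oppermann's method.

For $n\ge3$, these cases leave out basic examples from non-commutative projective geometry. The Beilinson algebra of an Artin--Schelter regular algebra of dimension $n+1$ is $n$-representation infinite \cite{MM11}. Its preprojective algebra can be noetherian without being finite over its centre, as happens for Sklyanin algebras. In this subject, the usual hypothesis on $\Pi$ is graded coherence, under which $\D^b(\md\Lambda)$ is the derived category of a non-commutative projective scheme \cite{Min12,HIO14}.

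We prove Conjecture \ref{conj} under this hypothesis, and in fact under a weaker one.

\subsection{Main result}

We call $\Pi$ \emph{left generically coherent} if there is a homomorphism $\Pi\to Q$ of $\mathbb Z$-graded algebras such that $Q$ is non-zero, flat as a right $\Pi$-module, and graded left coherent. We call $\Pi$ \emph{generically coherent} if $\Pi$ or $\Pi^{\op}$ has this property. For example, one can take $Q=\Pi$ if $\Pi$ is graded coherent, or a graded ring of fractions if $\Pi$ has a noetherian one.

\begin{Thm}[Theorem \ref{main}]\label{intromain}
Let $\Lambda$ be an $n$-representation infinite algebra over a field. If its preprojective algebra is generically coherent, then
\[
\repdim\Lambda\ge n+2\qquad\text{and}\qquad\dim\D^b(\md\Lambda)=n.
\]
In particular, Conjecture \ref{conj} holds whenever the preprojective algebra is graded coherent, or noetherian, on at least one side.
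\end{Thm}

Both statements follow from a more precise one. In the left case, given any complex $M\in\D^b(\md\Lambda)$, only finitely many of the preprojective modules $\nu_n^{-a}\Lambda$ can be built from $M$ in $n$ steps.

To show this, we resolve a flat module by the first $c$ preprojective modules, for each $c$. The resulting $n$-fold connecting morphism is non-zero on every later preprojective module. For a fixed $c$, its factors need not be ghosts for $M$. Coherence makes each factor a ghost after we increase $c$, and this can be done $n$ times in succession. The use of a tower to produce ghosts is similar to Olander's use of the Artin--Rees lemma for schemes \cite{Ola23}. The ghost lemma itself is classical; see \cite{Chr98,Rou08}.

\subsection{Non-commutative projective spaces and tensor products}

Rouquier \cite{Rou08} showed that the derived category of $\mathbb P^n$ has dimension $n$. Theorem \ref{intromain} extends this to non-commutative projective spaces.

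\begin{Thm}[Theorem \ref{AS}]
Let $A$ be a connected graded Artin--Schelter regular algebra of dimension $n+1\ge2$, and let $\nabla A$ be its Beilinson algebra. Assume that $A$ is graded coherent on one side, or is a domain of finite Gelfand--Kirillov dimension. Then $\repdim\nabla A\ge n+2$ and $\dim\D^b(\md\nabla A)=n$. If $A$ is graded right coherent, then $\dim\D^b(\qgr A)=n$.
\end{Thm}

Our argument works for gradings by $\mathbb Z^s$. This allows us to treat tensor products with arbitrarily many wild hereditary algebras, without knowing whether the preprojective algebra of the product is coherent.

\begin{Thm}[Theorem \ref{tensor}]
Let $\Lambda$ be an $n$-representation infinite algebra whose preprojective algebra is noetherian on one side. For any connected acyclic non-Dynkin quivers $\Delta_1,\ldots,\Delta_r$, Conjecture \ref{conj} holds for the $(n+r)$-representation infinite algebra $\Lambda\otimes_kk\Delta_1\otimes_k\cdots\otimes_kk\Delta_r$.
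\end{Thm}

We do not know whether every higher preprojective algebra is generically coherent (Question \ref{ques}). Thus we do not prove Conjecture \ref{conj} in full generality.

\subsection*{Conventions}
We work over an arbitrary field $k$ and put $D=\Hom_k(-,k)$. Modules are right modules unless we say otherwise. We write $\md\Lambda$ and $\Mod\Lambda$ for the categories of finitely generated modules and of all modules, and put $\D(\Lambda):=\D(\Mod\Lambda)$. The degree shift of a graded module is given by $N(g)_h=N_{g+h}$, and $0\in\mathbb N$. A graded algebra is \emph{graded left coherent} if its finitely generated graded left ideals are finitely presented. In this case, the finitely presented graded left modules are closed under kernels, cokernels and extensions.

\section{Preliminaries}

\subsection{Dimension of triangulated categories}

Let $M$ be an object of a triangulated category $\mathcal T$. Put $\langle M\rangle_1:=\add\{M[i]\mid i\in\mathbb Z\}$. For $r\ge2$, let $\langle M\rangle_r$ consist of the direct summands of objects $Y$ which fit into a triangle
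\[
Y'\to Y\to Y''\to Y'[1],\qquad Y'\in\langle M\rangle_{r-1},\quad Y''\in\langle M\rangle_1.
\]
The \emph{dimension} $\dim\mathcal T$ is the least $r$ such that $\mathcal T=\langle M\rangle_{r+1}$ for some $M$ \cite{Rou08}. A morphism $f$ is an \emph{$M$-ghost} if $\Hom_{\mathcal T}(M[i],f)=0$ for all $i\in\mathbb Z$. We recall two standard facts, with their proofs.

\begin{Lem}[Ghost lemma]\label{ghost}
Let $f_1,\ldots,f_r$ be composable $M$-ghosts and $X\in\langle M\rangle_r$. Then $f_r\cdots f_1u=0$ for every morphism $u$ from $X$ to the source of $f_1$.
\end{Lem}
\begin{proof}
The case $r=1$ is clear. For $r\ge2$, we may assume that $X=Y$ fits into a triangle as above. By induction, $f_{r-1}\cdots f_1u$ vanishes on $Y'$. It therefore factors through $Y''$, and is killed by $f_r$.
\end{proof}

\begin{Lem}\label{reduction}
Let $\Lambda$ be a finite dimensional algebra with $\gl\Lambda\le n$, where $n\ge1$. Assume the following condition.
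\begin{enumerate}
\item[$(\ast_n)$] For every $M\in\D^b(\md\Lambda)$, there exists $X\in\md\Lambda$ with $X\notin\langle M\rangle_n$.
\end{enumerate}
Then $\repdim\Lambda\ge n+2$ and $\dim\D^b(\md\Lambda)=n$.
\end{Lem}
\begin{proof}
Suppose that $M$ is a generator-cogenerator and that $\Gamma:=\End_\Lambda(M)$ has global dimension at most $n+1$. Every $X\in\md\Lambda$ is the kernel of a morphism between injective modules. Hence $\Hom_\Lambda(M,X)$ is the kernel of a morphism between projective $\Gamma$-modules, and has projective dimension at most $n-1$. Since $\Lambda\in\add M$, a projective resolution gives an exact sequence
\[
0\to M_{n-1}\to\cdots\to M_0\to X\to0,\qquad M_j\in\add M.
\]
Thus $X\in\langle M\rangle_n$ for all $X$, contrary to $(\ast_n)$. This proves $\repdim\Lambda\ge n+2$.

Condition $(\ast_n)$ also gives $\dim\D^b(\md\Lambda)\ge n$. Conversely, for $Y\in\D^b(\md\Lambda)$, choose a morphism $P\to Y$ with $P\in\langle\Lambda\rangle_1$ which is surjective on cohomology. The cohomology of its fibre is a syzygy of the cohomology of $Y$. After $n$ such steps we reach a complex with projective cohomology, which lies in $\langle\Lambda\rangle_1$. Hence $Y\in\langle\Lambda\rangle_{n+1}$.
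\end{proof}

The duality $D$ shows that $\Lambda$ satisfies $(\ast_n)$ if and only if $\Lambda^{\op}$ does.

\subsection{Higher representation infinite algebras}

Let $\Lambda$ be a non-zero finite dimensional algebra with $\gl\Lambda\le n$, where $n\ge1$. The functor $\nu_n:=-\Lt_\Lambda D\Lambda[-n]$ is an auto-equivalence of $\D(\Lambda)$. Its quasi-inverse is $-\Lt_\Lambda\RHom_\Lambda(D\Lambda,\Lambda)[n]$.

\begin{Def}[\cite{HIO14}]
The algebra $\Lambda$ is \emph{$n$-representation infinite} if $\nu_n^{-i}\Lambda\in\md\Lambda$ for all $i\ge0$. Its \emph{preprojective algebra} is the tensor algebra
\[
\Pi=\Pi(\Lambda):=T_\Lambda\Ext^n_\Lambda(D\Lambda,\Lambda),
\]
graded by tensor degree.
\end{Def}

In this case $\Lambda^{\op}$ is also $n$-representation infinite, and $\Pi(\Lambda^{\op})\cong\Pi^{\op}$; see \cite[Section 2]{HIO14}.

\begin{Lem}\label{vanishing}
Let $\Lambda$ be $n$-representation infinite.
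\begin{enumerate}
\item For $a,i\ge0$, we have $\nu_n^{-a}\cong-\Lt_\Lambda\Pi_a$, and multiplication induces an isomorphism $\Pi_i\Lt_\Lambda\Pi_a\cong\Pi_{i+a}$.
\item We have $\Ext^j_\Lambda(\Pi_a,\Pi_i)=0$ whenever $a>i\ge0$ and $0\le j<n$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By definition, every derived tensor power of the complex of bimodules $\RHom_\Lambda(D\Lambda,\Lambda)[n]$ has cohomology only in degree zero. Hence its $a$-th derived tensor power is $\Pi_a$.

(2) By (1), the group in question is
\[
H^j(\nu_n^{a-i}\Lambda)=H^{j-n}(\nu_n^{a-i-1}D\Lambda).
\]
Since $D\Lambda$ has projective dimension at most $n$ as a left module, $\nu_n$ preserves complexes with cohomology in non-negative degrees. The group therefore vanishes for $j<n$.
\end{proof}

\subsection{Generically coherent algebras}

\begin{Def}\label{gencoh}
The algebra $\Pi$ is \emph{left generically coherent} if there is a homomorphism $\varphi\colon\Pi\to Q$ of $\mathbb Z$-graded algebras such that
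\begin{enumerate}
\item $Q\ne0$,
\item $Q$ is flat as a right $\Pi$-module,
\item $Q$ is graded left coherent.
\end{enumerate}
It is \emph{generically coherent} if $\Pi$ or $\Pi^{\op}$ is left generically coherent.
\end{Def}

We do not require $\varphi$ to be injective or an epimorphism, and $Q$ need not be locally finite. Nevertheless, $\varphi$ cannot kill a homogeneous component.

\begin{Lem}\label{nonzero}
If $\varphi\colon\Pi\to Q$ satisfies (1) and (2), then $\varphi(\Pi_a)\ne0$ for all $a\ge0$.
\end{Lem}
\begin{proof}
By Lemma \ref{vanishing}(1), the complex $\Pi\Lt_\Lambda\Pi_a$ is isomorphic to the left ideal $\Pi_{\ge a}=\Pi\cdot\Pi_a$. By flatness, we obtain
\[
\nu_n^{-a}(Q)\cong Q\Lt_\Pi(\Pi\Lt_\Lambda\Pi_a)\cong Q\otimes_\Pi\Pi_{\ge a}\cong Q\cdot\varphi(\Pi_a).
\]
The left hand side is non-zero, since $\nu_n$ is an auto-equivalence of $\D(\Lambda)$.
\end{proof}

\section{Truncations along upper sets}

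In this section, we prove a general lower bound for the number of steps needed to build the components of a graded algebra. We fix the following data.
\begin{itemize}
\item A graded algebra $R=\bigoplus_{g\in\mathbb N^s}R_g$ with $\dim_kR_g<\infty$ for all $g$. We put $\Lambda:=R_0$.
\item A homomorphism $\varphi\colon R\to Q$ of $\mathbb Z^s$-graded algebras such that $Q$ is flat as a right $R$-module and graded left coherent.
\end{itemize}
Consider the flat graded right $R$-module
\[
N:=\bigoplus_{h\in\mathbb Z^s}Q(h).
\]
For every graded left $R$-module $F$, there is a natural isomorphism
\begin{equation}\label{degreezero}
(N\otimes_RF)_0\cong Q\otimes_RF.
\end{equation}
In particular, $N_0=Q$ as right $\Lambda$-modules.

For $c\ge1$, we put
\[
I_c:=\{g\in\mathbb Z^s\mid g_i>-c\text{ for all }i\},\qquad
W_c:=(-I_c)\cap\mathbb N^s=\{0,\ldots,c-1\}^s.
\]
Since $I_c$ is an upper set, $N^c:=\bigoplus_{g\in I_c}N_g$ is a submodule of $N$. We have $N^c\subseteq N^{c+1}$ and $(N^c)_0=N_0$.

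A direct system $V^1\to V^2\to\cdots$ of vector spaces is \emph{essentially zero} if, for every $c$, there exists $c'\ge c$ such that $V^c\to V^{c'}$ is zero.

\subsection{Vanishing of Tor}

The following proposition contains the essential use of coherence.

\begin{Prop}\label{Tor}
Let $F=\bigoplus_{g\in\mathbb N^s}F_g$ be a graded left $R$-module with finite dimensional components. Assume that $Q\otimes_RF$ is a finitely presented graded left $Q$-module. Then, for every $j\ge0$, the direct system
\[
\bigl(\Tor_j^R(N/N^c,F)_0\bigr)_{c\ge1}
\]
is essentially zero.
\end{Prop}
\begin{proof}
The module $F$ is a quotient of $\bigoplus_gR(-g)^{\dim_k F_g}$, which is again supported in $\mathbb N^s$ and has finite dimensional components. Repeating this construction gives a graded free resolution $B_\bullet\to F$ with
\[
B_j=\bigoplus_{g\in\mathbb N^s}R(-g)^{b_{j,g}},\qquad b_{j,g}<\infty.
\]
Let $B^c_j\subseteq B_j$ be the sum of the summands with $g\in W_c$. A non-zero morphism $R(-g)\to R(-g')$ requires $g-g'\in\mathbb N^s$. Hence $B^c_\bullet$ is a subcomplex. Its terms are finitely generated, and $B_\bullet=\bigcup_cB^c_\bullet$.

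We have $(N\otimes_RB_j)_0=\bigoplus_g(N_{-g})^{b_{j,g}}$. Both
\[
\bigl((N/N^c)\otimes_RB_j\bigr)_0\qquad\text{and}\qquad\bigl(N\otimes_R(B_j/B^c_j)\bigr)_0
\]
are obtained from this space by factoring out the summands with $g\in W_c$. Together with \eqref{degreezero}, this gives isomorphisms
\[
\Tor_j^R(N/N^c,F)_0\cong V^c:=H_j\bigl(Q\otimes_R(B_\bullet/B^c_\bullet)\bigr)
\]
which are compatible with the transition maps.

The homology of $Q\otimes_RB^c_\bullet$ is finitely presented in each homological degree, since $Q$ is graded left coherent. By flatness, the only homology of $Q\otimes_RB_\bullet$ is $Q\otimes_RF$, which is also finitely presented. The long exact homology sequence now shows that $V^c$ is a finitely generated left $Q$-module.

The transition maps are $Q$-linear, and $\varinjlim_cV^c=0$ because $B_\bullet=\bigcup_cB_\bullet^c$. Thus a finite set of generators of $V^c$ maps to zero in some $V^{c'}$.
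\end{proof}

\subsection{Construction of ghosts}

The module $N^c$ is supported in the upper set $I_c$. Hence it has a graded free resolution $L^c_\bullet\to N^c$ whose terms are direct sums of modules $R(g)$ with $-g\in I_c$. Lift each inclusion $N^c\to N^{c+1}$ to a chain map $L^c_\bullet\to L^{c+1}_\bullet$. By composing these lifts, we obtain a direct system of complexes.

Put $E^c_j:=(L^c_j)_0$. Taking degree zero parts gives a direct system of exact sequences of $\Lambda$-modules
\begin{equation}\label{resolution}
\cdots\to E^c_1\to E^c_0\to N_0\to0.
\end{equation}
Since $R(g)_0=R_g$, each $E^c_j$ is a direct sum of modules $R_g$ with $g\in W_c$. We break \eqref{resolution} into short exact sequences
\[
0\to K^c_{j+1}\xrightarrow{\ \iota\ }E^c_j\xrightarrow{\ p\ }K^c_j\to0,\qquad K^c_0=N_0.
\]
Let $\delta^c_j\colon K^c_j\to K^c_{j+1}[1]$ be the connecting morphism in $\D(\Lambda)$. For $c\le c'$, let $t\colon K^c_j\to K^{c'}_j$ be the transition map. Then $t$ is the identity for $j=0$, and
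\begin{equation}\label{naturality}
t[1]\circ\delta^c_j=\delta^{c'}_j\circ t.
\end{equation}

\begin{Prop}\label{makeghost}
Let $M$ be a perfect complex of $\Lambda$-modules. For all $j\ge0$ and $c\ge1$, there exists $c'\ge c$ such that
\[
\delta^{c'}_j\circ t\colon K^c_j\to K^{c'}_{j+1}[1]
\]
is an $M$-ghost.
\end{Prop}
\begin{proof}
Write $h^q(-):=\Hom_{\D(\Lambda)}(M,-[q])$. Represent $M$ by a bounded complex $P$ of finitely generated projective $\Lambda$-modules. Then $\Hom_\Lambda(P,R)$ is a bounded complex of finitely generated graded projective left $R$-modules, generated in degree zero. Let $F^q$ be its $q$-th cohomology.

Only finitely many $F^q$ are non-zero. Each satisfies the assumptions of Proposition \ref{Tor}, because $Q\otimes_RF^q$ is the $q$-th cohomology of $Q\otimes_R\Hom_\Lambda(P,R)$, which is finitely presented.

For every graded right $R$-module $L$, we have
\[
\Hom_\Lambda(P,L_0)\cong\bigl(L\otimes_R\Hom_\Lambda(P,R)\bigr)_0.
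\]
If $L$ is flat, this gives a natural isomorphism $h^q(L_0)\cong(L\otimes_RF^q)_0$. Now $L^c_\bullet\to N$ is a flat resolution of $N/N^c$. Hence the complex
\begin{equation}\label{homcomplex}
\cdots\to h^q(E^c_1)\to h^q(E^c_0)\to h^q(N_0)\to0
\end{equation}
computes $\Tor^R_\bullet(N/N^c,F^q)_0$, compatibly with the transition maps. By Proposition \ref{Tor}, its homology at each fixed position is essentially zero. The index $c'$ can be chosen independently of $q$.

By the long exact sequence for $h^\bullet$, the proposition is equivalent to the following statement for all $j$.
\begin{enumerate}
\item[$(\mathrm S_j)$] For every $c$, there exists $c'\ge c$ such that, for all $q$, the image of $h^q(K^c_j)\to h^q(K^{c'}_j)$ is contained in $p\bigl(h^q(E^{c'}_j)\bigr)$.
\end{enumerate}
Statement $(\mathrm S_0)$ says that the homology of \eqref{homcomplex} at $h^q(N_0)$ is essentially zero, so it holds.

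Assume $(\mathrm S_j)$ and fix $c$. Choose $c_1\ge c$ so that the transition from $c$ to $c_1$ kills the homology of \eqref{homcomplex} at $h^q(E^c_j)$ for all $q$. Then choose $c_2\ge c_1$ by applying $(\mathrm S_j)$ to $c_1$.

Take $u\in h^q(K^c_{j+1})$, and let $u_1\in h^q(K^{c_1}_{j+1})$ be its image. The element $\iota(u)$ is a cycle in \eqref{homcomplex}. Hence
\[
\iota(u_1)=\iota p(v)\qquad\text{for some }v\in h^q(E^{c_1}_{j+1}).
\]
By the long exact sequence, we can write
\[
u_1-p(v)=\delta^{c_1}_j(w)\qquad\text{for some }w\in h^{q-1}(K^{c_1}_j).
\]
At the stage $c_2$, the element $w$ lifts to $h^{q-1}(E^{c_2}_j)$, and so it is killed by $\delta^{c_2}_j$. By \eqref{naturality}, the elements $u_1$ and $p(v)$ have the same image at that stage. This proves $(\mathrm S_{j+1})$.
\end{proof}

\subsection{A lower bound}

\begin{Thm}\label{bound}
Let $M$ be a perfect complex of $\Lambda$-modules and $n\ge1$. There exists $c\ge1$ such that $R_a\notin\langle M\rangle_n$ for every $a\in\mathbb N^s$ satisfying the following conditions.
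\begin{enumerate}
\item $\varphi(R_a)\ne0$.
\item $\Ext^j_\Lambda(R_a,R_g)=0$ for all $g\in W_c$ and $0\le j<n$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition \ref{makeghost}, we can choose $1=c_0\le c_1\le\cdots\le c_n$ so that all the morphisms
\[
f_j:=\delta^{c_{j+1}}_j\circ t\colon K^{c_j}_j\to K^{c_{j+1}}_{j+1}[1]\qquad(0\le j<n)
\]
are $M$-ghosts. Put $c:=c_n$. By \eqref{naturality}, their composite is
\[
f:=f_{n-1}[n-1]\circ\cdots\circ f_0=\delta^c_{n-1}[n-1]\circ\cdots\circ\delta^c_0\colon N_0\to K^c_n[n].
\]

Let $a$ satisfy (1) and (2). The functors $\Ext^j_\Lambda(R_a,-)$ commute with direct sums, since $R_a$ and $\Lambda$ are finite dimensional. Thus (2) gives $\Ext^j_\Lambda(R_a,E^c_j)=0$ for $0\le j<n$. It follows that the connecting maps
\[
\Ext^j_\Lambda(R_a,K^c_j)\to\Ext^{j+1}_\Lambda(R_a,K^c_{j+1})\qquad(0\le j<n)
\]
are injective.

By (1), the restriction of $\varphi$ is a non-zero morphism $u\colon R_a\to Q=N_0$ of $\Lambda$-modules. Therefore $fu\ne0$. Since $f$ is a composite of $n$ ghosts, Lemma \ref{ghost} gives $R_a\notin\langle M\rangle_n$.
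\end{proof}

\section{Representation dimension of higher representation infinite algebras}

\subsection{Proof of the main result}

\begin{Thm}\label{main}
Let $\Lambda$ be an $n$-representation infinite algebra with preprojective algebra $\Pi$.
\begin{enumerate}
\item Assume that $\Pi$ is left generically coherent. For every $M\in\D^b(\md\Lambda)$, we have $\nu_n^{-a}\Lambda\notin\langle M\rangle_n$ for all sufficiently large $a$.
\item If $\Pi$ is generically coherent, then $\repdim\Lambda\ge n+2$ and $\dim\D^b(\md\Lambda)=n$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) The complex $M$ is perfect, since $\gl\Lambda$ is finite. Apply Theorem \ref{bound} with $s=1$ and $R=\Pi$, and let $c$ be the resulting integer. Every $a\ge c$ satisfies its two conditions, by Lemmas \ref{nonzero} and \ref{vanishing}(2).

(2) By (1), one of $\Lambda$ and $\Lambda^{\op}$ satisfies $(\ast_n)$, and hence both do. Apply Lemma \ref{reduction}.
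\end{proof}

\subsection{Non-commutative projective spaces}

A locally finite connected graded algebra $A$ is \emph{Artin--Schelter regular} of dimension $n+1$ if $\gl A=n+1$ and, on both sides,
\[
\Ext^i_A(k,A)\cong\begin{cases}k(\ell)&i=n+1,\\0&i\ne n+1\end{cases}
\]
for some $\ell$. We impose no growth condition. Let $A^{[\ell]}$ be the quasi-Veronese algebra, whose component of degree $d$ is the space of matrices $[A_{d\ell+j-i}]_{0\le i,j<\ell}$. Its degree zero part $\nabla A$ is the \emph{Beilinson algebra}.

We use the following results of Minamoto and Mori \cite[Section 4]{MM11}, where $n\ge1$.
\begin{itemize}
\item The algebra $\nabla A$ is $n$-representation infinite.
\item The algebra $\Pi(\nabla A)$ is the twist of $A^{[\ell]}$ by an automorphism induced by a graded automorphism of $A$.
\item If $A$ is graded right coherent, then $\D^b(\qgr A)\simeq\D^b(\md\nabla A)$. Here $\qgr A$ is the category of finitely presented graded modules modulo the finite dimensional ones.
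\end{itemize}

\begin{Thm}\label{AS}
Let $A$ be Artin--Schelter regular of dimension $n+1\ge2$. Assume one of the following conditions.
\begin{enumerate}
\item $A$ is graded coherent on at least one side.
\item $A$ is a domain of finite Gelfand--Kirillov dimension.
\end{enumerate}
Then $\repdim\nabla A\ge n+2$ and $\dim\D^b(\md\nabla A)=n$. If $A$ is graded right coherent, then $\dim\D^b(\qgr A)=n$.
\end{Thm}
\begin{proof}
Forming a quasi-Veronese algebra and twisting by a graded automorphism induce equivalences between categories of graded modules, on either side. These equivalences preserve finitely generated projective modules and direct limits. Hence they preserve coherence and flatness. In case (1), it follows that $\Pi(\nabla A)$ is graded coherent on one side.

In case (2), the algebra $A$ contains no free subalgebra on two generators. Its non-zero homogeneous elements therefore form a left and right Ore set; see \cite[Chapter 4]{KL00}. The localization $A'$ is a graded division algebra, and is flat over $A$ on both sides. Every graded automorphism of $A$ extends to $A'$. Let $Q$ be obtained from $A'$ by the two operations which produce $\Pi(\nabla A)$ from $A$. Then $\Pi(\nabla A)\to Q$ satisfies Definition \ref{gencoh}.

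In both cases, the assertions follow from Theorem \ref{main}.
\end{proof}

\begin{Ex}
The Sklyanin algebra on $n+1\ge3$ generators, associated with an elliptic curve and a translation, is noetherian and Artin--Schelter regular of dimension $n+1$ \cite{TVdB96}. Hence its Beilinson algebra has representation dimension at least $n+2$, and the corresponding non-commutative $\mathbb P^n$ has Rouquier dimension $n$. No assumption on the order of the translation is needed.
\end{Ex}

\subsection{Tensor products}

Let $\Lambda$ be $n$-representation infinite, and let $\Delta_1,\ldots,\Delta_r$ be connected acyclic non-Dynkin quivers. Then
\[
\Lambda':=\Lambda\otimes_kk\Delta_1\otimes_k\cdots\otimes_kk\Delta_r
\]
is $(n+r)$-representation infinite \cite[Section 2]{HIO14}.

\begin{Thm}\label{tensor}
Assume that there is a homomorphism $\Pi(\Lambda)\to Q$ as in Definition \ref{gencoh}, on either side, with $Q$ graded noetherian on that side. This holds, for example, if $\Pi(\Lambda)$ is noetherian on one side. Then
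\[
\repdim\Lambda'\ge n+r+2\qquad\text{and}\qquad\dim\D^b(\md\Lambda')=n+r.
\]
\end{Thm}
\begin{proof}
By Lemma \ref{reduction}, it suffices to prove $(\ast_{n+r})$ for $\Lambda'$. Passing to opposite algebras if necessary, we assume that $Q$ is graded left noetherian and flat as a right $\Pi(\Lambda)$-module.

Each $\Delta_i$ has an extended Dynkin subquiver, not necessarily full. Restriction of representations to these subquivers is exact, and so preserves the relation $X\in\langle M\rangle_{n+r}$. It is essentially surjective on modules, since a representation of a subquiver can be extended by zero. We may therefore assume that every $\Delta_i$ is extended Dynkin.

In this case, $\Pi(k\Delta_i)$ is module-finite over a commutative noetherian ring; see \cite{BGL87} and \cite[Section 6]{HIO14}. By the Artin--Tate lemma, it is module-finite over its centre, which is a finitely generated graded $k$-algebra. Put $S:=\Pi(k\Delta_1)\otimes_k\cdots\otimes_k\Pi(k\Delta_r)$, and consider the homomorphism of $\mathbb Z^{r+1}$-graded algebras
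\[
R:=\Pi(\Lambda)\otimes_kS\longrightarrow Q\otimes_kS.
\]
The target is flat as a right $R$-module. It is graded left noetherian by the Hilbert basis theorem. Moreover, $R_0=\Lambda'$.

Take $M\in\D^b(\md\Lambda')$, and let $c$ be given by Theorem \ref{bound} for $M$ and $n+r$. Put $a:=(c,\ldots,c)$. By Lemma \ref{nonzero}, the image of $R_a$ is non-zero. By Lemma \ref{vanishing}(2) and the K\"unneth formula, we have
\[
\Ext^j_{\Lambda'}(R_a,R_g)=0\qquad(g\in W_c,\ 0\le j<n+r).
\]
Thus $R_a\notin\langle M\rangle_{n+r}$, which proves $(\ast_{n+r})$.
\end{proof}

\subsection{The remaining case}

By Theorem \ref{main} and \cite{HIO14}, a counterexample to Conjecture \ref{conj} would have $n\ge3$. Its preprojective algebra would be graded coherent on neither side, and the same would be true of each of its non-zero graded Ore localizations. A positive answer to the following question would imply the full conjecture.

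\begin{Ques}\label{ques}
Is the preprojective algebra of every higher representation infinite algebra generically coherent?
\end{Ques}

\end{document}
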